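# Phase coexistence in planar FK-percolation beyond the correlation length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar FK-percolation with $1\le q\le4$ in a box of side $n$, as $p\downarrow p_c$. Assuming only that $n$ is large compared with the correlation length, we find the exact exponential cost of losing the crossing cluster or of lowering its density, and the order of the cost of raising the density. In the same regime we prove a large deviation principle for the magnetization. For the Ising model and the Potts models with $q=3,4$, the Wulff crystal is a disc. This proves a conjecture of Cerf and Messikh.

## 1. Introduction

In supercritical FK-percolation a large box contains one dominant cluster, and breaking this cluster requires an interface. At fixed temperature the planar theory is well understood: see [2, 14, 20] for the Wulff construction and [11, 12, 24] for the approach by coarse graining. As $p\downarrow p_c$, the surface tension and the density of the infinite cluster both vanish. One may then ask how large the box must be for this picture to survive.

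Cerf and Messikh [9] addressed this question for the Ising model. They estimated the existence and the density of the crossing cluster when $n>c(p-p_c)^{-a}$ with $a>5$, and the upper deviations of the density when $a>5/4$. In [10] they obtained a large deviation principle and a round Wulff crystal, provided that $n(T_c-T)^{20}\to\infty$ and that $\log n/\log(1/(T_c-T))$ stays bounded. They conjectured that the best exponent $\nu_{\mathcal W}$ which can replace $20$ is $1$.

Near-critical crossing estimates have since been established, for $q=2$ in [16] and for $1\le q\le4$ by Duminil-Copin and Manolescu [17]. The latter work yields the bounds of [9, Theorem 1] beyond the correlation length, with an unspecified constant in the exponent. For $q<4$, D'Alimonte and Manolescu [13] describe a single long connection very precisely, which offers another route towards our Theorem 1. These works do not give the deviations of the density relative to its vanishing mean, nor the cost of a general system of interfaces. To our knowledge the conjecture of [10] has remained open. We treat these questions in the optimal regime.

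### 1.1. Statement of the main results

Fix $q\in[1,4]$, so that $p_c=\sqrt q/(1+\sqrt q)$. Let $\Lambda(n)=(-n/2,n/2]^2\cap\mathbb Z^2$ and $\widetilde\Lambda(n)=(-6n/10,6n/10]^2\cap\mathbb Z^2$. Let $\mathcal{FK}(\widetilde\Lambda(n),p)$ be the set of FK-measures on $\widetilde\Lambda(n)$ with arbitrary boundary conditions. For $p>p_c$, let $\theta$ be the density of the infinite cluster and $\tau_p$ the surface tension (Section 2.3). We set
$$\xi=1/\tau_p(e_1),\qquad N=n/\xi .$$
For $q=2$, the formula of [4, Theorem 2] gives $1/\xi\sim2(1+\sqrt2)(p-p_c)$.

We use the events of [9], except that diameters are measured in the supremum norm. The event $U(\Lambda)$ says that the box $\Lambda$ has a *crossing* cluster $C^*$, that is, one touching its four sides. The event $R(\Lambda,M)$ says in addition that $C^*$ contains every open path of $\Lambda$ of diameter at least $M$, and a crossing cluster of every square sub-box of diameter at least $M$.

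**Theorem 1.** *There are $p_0>p_c$ and $C$ such that, for $p\in(p_c,p_0)$, integers $C\xi\le M<n$ and $\Phi\in\mathcal{FK}(\widetilde\Lambda(n),p)$,*
$$(M/\xi)^{-C}\le\frac{-\log\Phi[R(\Lambda(n),M)]}{N^2e^{-M/\xi}}\le(M/\xi)^{C}.$$
*Moreover $\big|\log\Phi[U(\Lambda(n))^c]+N\big|\le C\log N$.*

Thus $R(\Lambda(n),M)$ has a sharp threshold at $M\sim2\xi\log N$. Next, let $M_\Lambda$ be the number of sites of $\Lambda$ connected to $\partial\Lambda$, and let $W(\Lambda,\delta)=\{M_\Lambda\le(1+\delta)\theta|\Lambda|\}$. The superscript $w$ denotes wired boundary conditions.

**Theorem 2.** *For every $\delta>0$ there are $p_0>p_c$ and $c,C>0$ such that, for $p\in(p_c,p_0)$ and $N\ge C$,*
$$e^{-CN^2}\le\Phi^w_{\Lambda(n)}[W(\Lambda(n),\delta)^c]\le e^{-cN^2}.$$
*The lower bound holds for all $N\ge1$.*

By convexity and symmetry, $|x|_\infty\le\xi\tau_p(x)\le|x|_1$. We call *joint limit* any sequence $(n,p)$ along which
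$$p\downarrow p_c,\qquad N\to\infty,\qquad \xi\tau_p\to\tau\ \text{ for some norm }\tau .$$
The last condition always holds along a subsequence. Let $\mathcal W=\{z:z\cdot x\le\tau(x)\text{ for all }x\}$ be the Wulff shape. Its area satisfies $2\le|\mathcal W|\le4$. Finally, let $V(\Lambda,\delta)=U(\Lambda)\cap\{|C^*|\ge(1-\delta)\theta|\Lambda|\}$.

**Theorem 3.** *Let $0<\delta<1$. In the joint limit, uniformly in $\Phi\in\mathcal{FK}(\widetilde\Lambda(n),p)$,*
$$\frac1N\log\Phi[V(\Lambda(n),\delta)^c]\longrightarrow-\min\big(1,\sqrt{|\mathcal W|\delta}\,\big).$$

For the spin models there is only one possible limit $\tau$.

**Theorem 4.** *If $q\in\{2,3,4\}$, then $\xi\tau_p(x)\to|x|$ as $p\downarrow p_c$. In particular $|\mathcal W|=\pi$.*

The case $q=2$ is known from the exact solution, and the analogue for site percolation on the triangular lattice is proved in [15]. The statement is conjectured for all $q\in[1,4]$ in [23]. We do not prove it for the other values of $q$.

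We turn to the magnetization. Let $k\ge2$, and let $\mathcal S=\{s_1,\dots,s_k\}$ be the vertices of a centred regular simplex on the unit sphere of $\mathbb R^{k-1}$. Sample $\Phi^w_{\Lambda(n)}$, give the colour $s_1$ to the sites connected to the boundary, and colour the other clusters independently and uniformly in $\mathcal S$. Call the resulting law $\mathbb P_n$. For $k=q$ this is the Potts model, and for $k=q=2$ it is the Ising model with plus boundary conditions. On $Q=[-1/2,1/2]^2$ define the vector measure
$$\sigma_n=\frac1{\theta n^2}\sum_{x\in\Lambda(n)}\sigma(x)\,\delta_{x/n}.$$

For a rectifiable set $F$ with unit tangent $v$, put $\ell(F)=\int_F\tau(v)\,d\mathcal H^1$. Suppose that $\nu=u\,dx$ with $u:Q\to\mathcal S$, and that the extension of $u$ by $s_1$ outside $Q$ has bounded variation. Then $\mathcal J(\nu)$ is the $\ell$-length of the jump set of this extension. For all other measures, $\mathcal J(\nu)=\infty$.

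**Theorem 5.** *In the joint limit, $\sigma_n$ satisfies under $\mathbb P_n$ a large deviation principle in the weak topology, with speed $N$ and good rate function $\mathcal J$.*

**Corollary 6.** *Let $k=q\in\{2,3,4\}$ and $0<\delta<\pi/4$, and let $\mathcal E_n=\{s_1\cdot\sigma_n(Q)\le1-q\delta/(q-1)\}$. If $p\downarrow p_c$ and $N\to\infty$, then*
$$\log\mathbb P_n[\mathcal E_n]\sim-2\sqrt{\pi\delta}\,N .$$
*Conditionally on $\mathcal E_n$, the measure $\sigma_n$ concentrates, in the weak topology, on the densities equal to some $s_i\ne s_1$ on a disc of area $\delta$ and to $s_1$ elsewhere.*

*If $q=2$, $\delta<1/2$ and $N$ stays in a compact subset of $[1,\infty)$, this concentration fails. Hence $\nu_{\mathcal W}=1$.*

### 1.2. Organisation of the paper

Section 2 contains the notation and the results that we quote from [17]. Section 3 contains the uniform estimates, and Section 4 the proofs of the theorems. Theorem 4 is proved in Appendix A.

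Several ideas come from earlier work. The subadditivity of $M_\Lambda$ is exploited in [9], and bounds related to Proposition 10 are known for Bernoulli percolation [6, 21]. Section 3.3 adapts the skeletons of [8] and the convex hull approximation of [1]. Section 3.4 uses the Hausdorff topology, as in [22], and the argument behind Gołąb's semicontinuity theorem. The idea of deriving rotational invariance from reflection positivity is taken from Qiu [25], whose results may overlap with Theorem 4. Our proof of that theorem does not rely on [25].

## 2. Preliminaries

Throughout, $p>p_c$ is close to $p_c$. The constants $c,C>0$ depend only on $q$ unless stated otherwise, and we omit integer parts. We write $D(s)=[-s,s]^2$, $D(x,s)=x+D(s)$, and $S^g=S+D(g)$ for $S\subset\mathbb R^2$. Subsets of the plane are identified with the sites and edges they contain.

### 2.1. The FK-representation

The FK-measure on a finite graph gives a configuration a weight proportional to $(p/(1-p))^{\#\text{open edges}}q^{\#\text{clusters}}$, the clusters being counted after the identifications prescribed by the boundary condition. We write $\Phi^w_B$, $\Phi^f_B$ and $\Phi_\infty$ for the wired, free and infinite volume measures.

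We use freely the FKG inequality, the spatial Markov property and the monotonicity in $p$ and in the boundary conditions [19]. In particular, the restrictions of an FK-measure to disjoint boxes $B_i$ are dominated by $\bigotimes\Phi^w_{B_i}$ and dominate $\bigotimes\Phi^f_{B_i}$.

Under $\Phi^w_{\Lambda(n)}$, the edges along $\partial\Lambda(n)$ affect neither the other edges nor the colours. We declare them open, so that the sites connected to the boundary form one cluster.

### 2.2. Planar duality

A dual edge is open when the edge it crosses is closed, and $\leftrightarrow^*$ denotes connection by an open dual path. Under $\Phi_\infty$ the dual configuration is the FK model at a parameter $\hat p<p_c$. A *dual path of* $\Lambda$ uses only duals of edges of $\Lambda$.

**Lemma 7.** *Let $\mathcal C$ be a cluster of $\Lambda=\Lambda(n)$ and $\mathcal C'$ a connected subset of $\Lambda\setminus\mathcal C$. There is an open dual path $\gamma$ of $\Lambda$, within distance $1$ of $\mathcal C$, which crosses every lattice path of $\Lambda$ from $\mathcal C$ to $\mathcal C'$ and satisfies $\operatorname{diam}\gamma>\min(\operatorname{diam}\mathcal C,\operatorname{diam}\mathcal C')$.*

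*Proof.* Let $A$ be the component of $\Lambda\setminus\mathcal C$ containing $\mathcal C'$. Both $A$ and $\Lambda\setminus A$ are connected, and the edges between them are closed. Their duals therefore form a circuit, or a path $\gamma$ with both ends outside $\Lambda$. If $\gamma$ joins opposite sides, its diameter is $n$. Otherwise the sites outside its bounding rectangle are connected without crossing $\gamma$, so this rectangle contains $A$ or $\Lambda\setminus A$. ∎

### 2.3. Preliminary results on criticality

**2.3.1. The surface tension.** The norm $\tau_p$ is defined by
$$\tau_p(x)=-\lim_{j\to\infty}j^{-1}\log\Phi_\infty[o\leftrightarrow^*o+jx],\qquad x\in\mathbb Z^2,$$
where $o$ is a dual site. By supermultiplicativity, $\Phi_\infty[o\leftrightarrow^*o+x]\le e^{-\tau_p(x)}$. We put $L=\lceil\xi\rceil$ and $b(x)=D(x,L)$.

**2.3.2. Crossing estimates.** By [17, Theorem 1.3], $L$ is comparable to the characteristic length of that paper, and it diverges as $p\downarrow p_c$. Theorem 2.1 and Proposition 2.13 of [17], applied to the dual model, then give the following.

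**(RSW)** For each $A\ge1$ there is $c(A)>0$ such that, for $s\le AL$, a rectangle with sides in $[s/A,As]$ is crossed lengthwise by an open path with probability at least $c(A)$, whatever the boundary conditions at distance $s/A$. The same holds for open dual paths.

**(Decay)** For $s\ge L$, we have $\Phi^f_{D(2s)}[b(0)\leftrightarrow^*D(s)^c]\le Ce^{-cs/L}$.

Two consequences follow from a union bound over boxes $b(x)$ and the usual gluing. First, under any boundary conditions on $D(2s)$, an open circuit surrounds $D(s)$ with probability at least $\max(c,1-Ce^{-cs/L})$. Second, $\Phi_\infty[D(s)\leftrightarrow\infty]$ satisfies the same lower bound when $s\ge L/10$.

Let $O(x)$ be the event that an open dual circuit in $D(x,2L)$ surrounds $b(x)$. It has probability at least $c$. Suppose that consecutive points of $x_0,\dots,x_m\in\mathbb Z^2$ are at distance more than $3L$. Then dual connections from $b(x_i)$ to $b(x_{i+1})$, together with the events $O(x_i)$, join $b(x_0)$ to $b(x_m)$. We call this a *chain*. By FKG, each junction costs a constant factor. By (RSW), so does each *short* step, meaning one of length at most $20L$, even if it is confined to the $2L$-neighbourhood of its segment.

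**2.3.3. The magnetization.** Let $\theta_s=\Phi^w_{D(s)}[0\leftrightarrow\partial D(s)]$, with $\theta_0=1$.

**Lemma 8.** *For all $s\ge0$, we have $\theta_s\le\theta\big(1+C\sqrt{L/(s+1)}\big)$. In particular $\theta^2\ge c/L$. For $s\ge L$,*
$$\Phi^f_{D(2s)}[0\leftrightarrow\partial D(s)]\ge(1-Ce^{-cs/L})\theta .$$

*Proof.* The last bound follows by conditioning on the outermost open circuit of $D(2s)$ around $D(s)$. The same conditioning at scale $s/2$, together with FKG, gives
$$\theta\ge\theta_s\,\Phi_\infty[\text{an open circuit of }D(s)\text{ surrounds }D(s/2)]\;\Phi_\infty[D(s/2)\leftrightarrow\infty].$$
This proves the first bound for $s\ge L/5$. It remains to show that $\Phi_\infty[D(s)\leftrightarrow\infty]\ge c\sqrt{s/L}$ for $C\le s\le L/10$. Bounded values of $s$ then follow by finite energy.

With probability at least $c$, the infinite cluster avoids $D(L)$ and contains a circuit of $D(4L)$ around it. Its first site on the positive horizontal axis is then adjacent to an open dual circuit surrounding $D(L)$. Cover $[L,4L]\times\{0\}$ by $CL/s$ translates of $D(s)$. Applying FKG to an increasing and a decreasing event, we get
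$$c\le\frac Ls\,\Phi_\infty[D(s)\leftrightarrow\infty]\;\Phi_\infty[D(s)\leftrightarrow^*D(L/2)^c].$$
Since $\hat p<p$, the last factor is at most $\Phi_\infty[D(s+1)\leftrightarrow\partial D(L/3)]$. By gluing at scale $L$, this is at most $C\Phi_\infty[D(s+1)\leftrightarrow\infty]$. ∎

Put $\theta(x,y)=\theta_{\lfloor|x-y|_\infty/3\rfloor}$. Using disjoint boxes around $x$ and $y$, we see that $\Phi_\infty[x\leftrightarrow y]\le\theta(x,y)^2$. Likewise, $x$ and $y$ are both connected to distance $s$ with probability at most $\theta_s^2+\theta(x,y)^2$. For a box $B\ni x$ of diameter at most $d$, where $d\ge1$, Lemma 8 gives
$$\sum_{y\in B}\theta(x,y)^2\le C\theta^2(d^2+dL).\tag{1}$$

## 3. Uniform estimates near criticality

### 3.1. Control of the boundary conditions

**Lemma 9.** *Let $K\ge2$, let $S$ be convex with diameter at most $KL$, and let $g\ge CL\log K$. Let $E$ be a decreasing event depending on the edges of $S$. Under any boundary conditions on $S^g$, the probability of $E$ lies between $\frac12\Phi_\infty[E]$ and $2\Phi_\infty[E]$.*

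*Proof.* We may take $g=CL\log K$, and it suffices to show that $\Phi^f_{S^g}[E]\le2\Phi^w_{S^g}[E]$. Let $O$ be the event that an open circuit of $S^g$ surrounds $S$. If $O$ fails, one of at most $CK^2$ boxes $b(x)$ at distance about $g/2$ from $S$ is dual-connected to distance $g/8$. By (Decay), $\Phi^f_{S^g}[O\mid E]\ge1/2$. Conditioning on the outermost circuit gives $\Phi^f_{S^g}[E\cap O]\le\Phi^w_{S^g}[E]$. ∎

### 3.2. Control of the number of boundary connected sites

Hoeffding's inequality for $M_B/|B|$ loses a power of $\theta$. We replace it by an exponential moment bound. For a box $B$ and $t>0$, let
$$Z_B=M_B+\sum_{x\in B,\ x\not\leftrightarrow\partial B}\min(1,t|\mathcal C_x|),$$
where $\mathcal C_x$ is the cluster of $x$ in $B$. The second term will control the colours of the small clusters. The variable $Z_B$ is increasing, and $Z_B\le\sum Z_{B_i}$ whenever the boxes $B_i$ partition $B$.

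**Proposition 10.** *For every $\varepsilon>0$ there are $K,\kappa>0$ such that, with $t=\kappa/(\theta L^2)$, every box $B$ with both sides at least $KL$ satisfies*
$$\log\Phi^w_B[e^{tZ_B}]\le(1+\varepsilon)\,t\theta|B| .$$

*Proof.* Let $\mathcal R_j$ be the set of boxes whose two sides have between $2^j$ and $2^{j+1}$ sites. Fix $J$ with $2^J\ge L$, and assume that $y=t\theta4^J$ is small.

Let $B\in\mathcal R_j$ with $j\le J$. A site at distance $d$ from $\partial B$ is connected to it with probability at most $\theta_d$. Conditioning on the boundary cluster gives
$$\Phi^w_B[x\leftrightarrow x',\ x\not\leftrightarrow\partial B]\le\Phi_\infty[x\leftrightarrow x'].$$
Hence Lemma 8 and (1) yield
$$\Phi^w_B[Z_B]\le\theta|B|\big(1+C\sqrt{L/2^j}+Cy\big).\tag{2}$$
Define
$$m_j=\max_{B\in\mathcal R_j}\Phi^w_B[tZ_B],\qquad v_j=\max_{B\in\mathcal R_j}\Phi^w_B[e^{tZ_B}-1-tZ_B].$$
By (2), $m_j\le Cy\,2^{-3(J-j)/2}$.

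A box of $\mathcal R_{j+1}$ splits into four boxes of $\mathcal R_j$, and $e^z-1-z$ increases on $[0,\infty)$. Subadditivity and domination by four independent wired boxes therefore give
$$v_{j+1}\le4v_j+11(m_j+v_j)^2\qquad\text{as long as }m_j+v_j\le1 .$$
For $h_j=4^{J-j}v_j$, this implies
$$h_{j+1}\le h_j+C\,2^{-(J-j)}(y^2+h_j^2).$$
Since $\theta^2\ge c/L$, we have $t\le Cy$ and $h_0\le C4^Jt^2\le Cy^2$. By induction, $h_j\le Cy^2$ for all $j\le J$, provided that $y$ is below a constant.

For $B\in\mathcal R_J$ we have $y\le t\theta|B|$, so that
$$\log\Phi^w_B[e^{tZ_B}]\le\Phi^w_B[tZ_B]+v_J\le t\theta|B|\big(1+C\sqrt{L/2^J}+Cy\big).$$
Choose $K$ large, then $2^J\in(KL/2,KL]$, then $\kappa$ small. A larger box is handled by partitioning it into boxes of $\mathcal R_J$. ∎

In the joint limit, let $P$ denote either a measure of $\mathcal{FK}(\widetilde\Lambda(n),p)$ or $\mathbb P_n$. Clusters are those of $\Lambda=\Lambda(n)$. A sequence of events $E_n$ is *negligible* if $N^{-1}\log P[E_n]\to-\infty$.

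Put $r=LN^{1/4}$ and partition $\Lambda$ into *blocks* with sides in $[r/4,r/2]$. There are at most $CN^{3/2}$ blocks. A cluster is *small* if its diameter is less than $r$. Let
$$\mu_n=\frac1{\theta n^2}\sum_{x:\ \mathcal C_x\text{ not small}}\delta_{x/n}.$$

**Proposition 11.** *For every $\varepsilon>0$, the inequality*
$$\sum_{\text{blocks }B}\big|\mu_n(B/n)-|B|/n^2\big|\le\varepsilon\tag{3}$$
*holds outside a negligible event. If $P=\mathbb P_n$ and $f:Q\to\mathbb R^{k-1}$ satisfies $|f|\le1$, then outside a negligible event the small clusters contribute at most $\varepsilon$ in absolute value to $\int f\cdot d\sigma_n$.*

*Proof.* It suffices to obtain both claims with $C\varepsilon$ in place of $\varepsilon$. Take $t$ from Proposition 10. A site of a non-small cluster is connected to the boundary of its block. So, for every union $S$ of blocks,
$$\theta n^2\mu_n(S/n)+\sum_{x\in S,\ \mathcal C_x\text{ small}}\min(1,t|\mathcal C_x|)\le\sum_{B\subset S}Z_B.\tag{4}$$
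By Chebyshev's inequality, the right side exceeds $\theta|S|+2\varepsilon\theta n^2$ with probability at most $e^{-\varepsilon\kappa n^2/L^2}$. There are at most $2^{CN^{3/2}}$ sets $S$. Outside a negligible event, this happens for none of them.

Now partition $\Lambda$ into boxes $B$ with sides in $[r/\varepsilon,2r/\varepsilon]$. Let $Y_B$ count the sites $x$ with $D(x,2r)\subset B$ and $x\leftrightarrow\partial D(x,r)$. By Lemma 8 and (1),
$$\Phi^f_B[Y_B]\ge(1-C\varepsilon)\theta|B|,\qquad\Phi^f_B[Y_B^2]\le C\theta^2|B|^2 .$$
Take $s=\varepsilon^3/(\theta r^2)$ and use $e^{-z}\le1-z+z^2/2$ for $z\ge0$. This gives $\Phi^f_B[e^{-sY_B}]\le e^{-(1-C\varepsilon)s\theta|B|}$. Hence $\mu_n(Q)\ge1-C\varepsilon$ except with probability $e^{-\varepsilon^4n^2/r^2}$, which is negligible. Together with the upper bounds for all $S$, this proves (3).

On the same event, (4) with $S=\Lambda$ gives
$$\sum_{\mathcal C\text{ small}}\min(|\mathcal C|,t|\mathcal C|^2)\le C\varepsilon\theta n^2 .$$
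The small clusters with $t|\mathcal C|\ge1$ therefore contribute at most $C\varepsilon$. The others satisfy $\sum|\mathcal C|^2\le C\varepsilon\theta n^2/t$, and their colours are independent and centred. By Hoeffding's inequality, their contribution exceeds $\varepsilon$ with conditional probability at most $2e^{-c\varepsilon\kappa n^2/L^2}$. ∎

Under (3), integrals against $\mu_n$ and against Lebesgue measure differ by at most $\varepsilon+o(1)$, for any fixed function bounded by $1$ and uniformly continuous on each piece of a finite polygonal partition of $Q$.

### 3.3. The cost of a dual path

Let $a(x)=\Phi_\infty[b(0)\leftrightarrow^*b(x)]$.

**Lemma 12.** *For all $x\in\mathbb Z^2$, we have $a(x)\le Ce^{-\tau_p(x)}$.*

*Proof.* We may assume that $|x|_\infty>3L$. A chain of $j$ steps equal to $x$ gives $(c\,a(x))^j\le a(jx)\le C_pe^{-j\tau_p(x)}$, where $C_p$ does not depend on $j$. Let $j\to\infty$. ∎

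The matching lower bound must hold uniformly in $p$, and this requires more work.

**Lemma 13.** *Fix $A\ge1$ and let $K$ be large. Let $H$ be a symmetric compact convex set with $D(KL/A)\subset H\subset D(AKL)$. Write $\|\cdot\|_H$ for its gauge and put $e(H)=\Phi_\infty[b(0)\leftrightarrow^*H^c]$. Then, with $C=C(A)$,*
$$\tau_p(x)\ge\|x\|_H\,\frac{\log(1/e(H))-C\log K}{1+C(\log K)/K}.$$

*Proof.* Let $g=CL\log K$ be large enough for Lemma 9. Then $H^{g+2L}\subset(1+\kappa)H$ with $\kappa=C(\log K)/K$.

Consider a self-avoiding open dual path from $b(0)$ to a distant point $x$. Set $x_0=0$. Given $x_i$, choose $x_{i+1}\in L\mathbb Z^2$ such that $b(x_{i+1})$ contains the vertex following the last visit of the path to $x_i+H^g$. We have $\|x_{i+1}-x_i\|_H\le1+\kappa$. So the construction continues for at least $m=\lfloor\|x\|_H/(1+\kappa)\rfloor-1$ steps, with at most $CK^2$ choices at each step.

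For each $i<m$ the following event $E_i$ occurs: an open dual path goes from $b(x_i)$ to the complement of $x_i+H$ and avoids $x_j+H^g$ for all $j<i$. The events $E_{i+1},E_{i+2},\dots$ depend only on edges outside $x_i+H^g$. Applying Lemma 9 for $i=0,1,\dots$ in turn, we get $\Phi_\infty[\bigcap_{i<m}E_i]\le(2e(H))^m$.

The connection therefore has probability at most $(CK^2e(H))^m$. Replace $x$ by $jx$ and let $j\to\infty$. ∎

**Proposition 14.** *For $K\ge C$ and $x\in\mathbb Z^2$,*
$$\Phi_\infty\big[b(0)\leftrightarrow^*b(x)\text{ in }[0,x]^{CKL}\big]\ge\exp\Big(-\Big(1+C\frac{\log K}K\Big)\tau_p(x)-CK\Big).$$

*Proof.* Call $y\in\mathbb Z^2$ *cheap* if $|y|_\infty>3L$ and
$$\Phi_\infty[b(0)\leftrightarrow^*b(y)\text{ in }D(3KL)]\ge e^{-K}.$$
Let $H_0$ be the convex hull of the cheap vectors. Chains of short steps show that $H_0\supset D(cKL)$, and Lemma 12 shows that $H_0\subset D(2KL)$.

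Put $H=H_0^{2L}$. A dual path from $b(0)$, stopped on leaving $H$, stays in $D(3KL)$. It ends in a box $b(y)$ with $y\in L\mathbb Z^2\setminus H_0$, and such a $y$ is not cheap. Hence $e(H)\le CK^2e^{-K}$, and Lemma 13 gives
$$K\|x\|_{H_0}\le\big(1+C(\log K)/K\big)\tau_p(x).$$

Since $H_0$ is a polygon, $x=\alpha y+\alpha'y'$ with $y,y'$ cheap, $\alpha,\alpha'\ge0$ and $\alpha+\alpha'=\|x\|_{H_0}$. Form a chain through the points $\lfloor s\alpha\rfloor y+\lfloor s\alpha'\rfloor y'$, $0\le s\le1$, and complete it to $x$ by at most $CK$ short steps. It stays in $[0,x]^{CKL}$ and has probability at least $\exp(-(K+C)\|x\|_{H_0}-CK)$. ∎

Let $\Sigma$ be a finite union of segments meeting only at their endpoints, and let $\rho>0$. In the joint limit, apply Proposition 14 with $K=\sqrt N$ to each segment of $n\Sigma$, and add the circuits $O(x)$ at the endpoints. We obtain a decreasing event $T(\Sigma,\rho)$, depending on the edges of $n\Sigma^\rho$, such that
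$$\Phi_\infty[T(\Sigma,\rho)]\ge e^{-N(\ell(\Sigma)+o(1))}.\tag{5}$$
On this event, every arc or circuit of $n\Sigma$ can be deformed within $n\Sigma^\rho$ into an open dual path. By comparing winding numbers, we see that no open path joins two points outside $n\Sigma^\rho$ which are separated by $n\Sigma$.

### 3.4. Macroscopic interfaces

**Proposition 15.** *Let $\lambda\ge0$ and $\varepsilon>0$. Let $E_n$ be events such that $\limsup N^{-1}\log P[E_n]\ge-\lambda$ in the joint limit. Then there are $\eta\in(0,1/2)$ and a compact rectifiable set $F\subset Q$, with $\ell(F)\le\lambda$, having the following property. For every $\rho>0$ and infinitely many terms of the sequence, $E_n$ contains a configuration in which:*

*(a) inequality (3) holds, and the clusters with diameter in $[r,\eta n)$ have total $\mu_n$-mass at most $\varepsilon$;*

*(b) every open dual path of $\Lambda$ with diameter at least $\eta n$ lies in $nF^\rho$.*

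*Proof.* **Step 1: bad blocks.** Call a block $B$ *bad* if an open dual path of $\Lambda$ with diameter at least $r$ meets $B^1$. This event depends only on the edges of $B^{2r}$. By (Decay) and monotonicity, its conditional probability given the edges outside $B^{2r}$ is at most $e^{-cr/L}$.

Among any $m$ blocks, at least $cm$ are at mutual distances more than $4r$. Since $r/L=N^{1/4}\gg\log N$, a union bound shows that there are $m$ or more bad blocks with probability at most $e^{-cmr/L}$. Choose $A$ so that there are more than $An/r$ bad blocks with probability at most $e^{-(\lambda+1)N}$.

Let $E_n'$ be the part of $E_n$ on which there are at most $An/r$ bad blocks and (3) holds with $\varepsilon/2$. Then $\limsup N^{-1}\log P[E'_n]\ge-\lambda$.

**Step 2: intermediate clusters.** Let $\mathcal C$ have diameter $d\in[r,\eta n)$, and let $x\in\mathcal C$. Apply Lemma 7, taking for $\mathcal C'$ the complement of the bounding rectangle of $\mathcal C$. It shows that $D(x,3d)$ contains at least $cd/r$ bad blocks. This square also contains every block meeting $\mathcal C$.

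From these squares choose a disjoint subfamily whose threefold dilations cover them all. On $E'_n$, the corresponding diameters satisfy $\sum d_i\le CAn$, and hence $\sum d_i^2\le CA\eta n^2$. So the blocks meeting such clusters contain at most $CA\eta n^2$ sites. For $\eta$ small, (a) holds on $E'_n$.

**Step 3: compactness.** Let $F_n$ be the union of the open dual paths of $\Lambda$ with diameter at least $\eta n$, scaled by $1/n$. The compact subsets of $2Q$, including the empty set, form a compact space for the Hausdorff distance $d_H$. Hence there is a compact set $F$ such that, for all $\rho>0$,
$$\limsup N^{-1}\log P[E'_n,\ d_H(F_n,F)\le\rho]\ge-\lambda.\tag{6}$$
Otherwise, a finite cover by balls for which (6) fails would contradict Step 1. This gives (b).

The set $F$ is a limit of values taken by $F_n$ on $E'_n$. So $F\subset Q$, and each point of $F$ lies in a subcontinuum of diameter at least $\eta$. For fixed $s<\eta$ and $n$ large, each point of $nF_n$ has at least $csn/r$ bad blocks within distance $sn/3$. An $s$-separated subset of $F_n$ therefore has at most $CA/s$ points.

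It follows that $\mathcal H^1(F)<\infty$. Thus $F$ is a finite union of continua of finite length, and it is rectifiable [18, Chapter 3].

**Step 4: the cost of $F$.** Let $\zeta>0$ be small. At $\mathcal H^1$-almost every point of $F$, the blow-ups of $\mathcal H^1|_F$ converge weakly to the length measure on the tangent line [3, Theorem 2.83]. Moreover, a disc of radius $s<\eta/2$ centred on $F$ contains a length at least $s$ of $F$. So the blow-ups of $F$ also converge locally in the Hausdorff sense.

By the Vitali–Besicovitch covering theorem, there are finitely many disjoint closed discs $\Delta_i$ with the following properties. The disc $\Delta_i$ has radius $s_i<\eta/4$ and a diameter $I_i$ of direction $v_i$. The set $F\cap\Delta_i$ is within $\zeta s_i$ of $I_i$, and $I_i$ is within $\zeta s_i$ of $F$. Finally,
$$\sum_i2s_i\tau(v_i)\ge(1-\zeta)\ell(F).$$

In coordinates centred in $\Delta_i$ with first axis $v_i$, let
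$$\Pi_i=[-(1-3\zeta)s_i,(1-3\zeta)s_i]\times[-3\zeta s_i,3\zeta s_i].$$
This rectangle lies in the interior of $\Delta_i$. Suppose that $d_H(F_n,F)\le\rho$ with $\rho$ small enough. Then $F_n\cap\Pi_i$ is within $2\zeta s_i$ of the axis. The components of $F_n$ are too large to fit in $\Pi_i$. So each point of $F_n\cap\Pi_i$ is joined within this set to the left or the right side of $\Pi_i$.

Let $\alpha$ be the largest abscissa reached from the left side, and $\beta$ the smallest reached from the right side. If a side is not touched, we use its own abscissa. No point of $F_n\cap\Pi_i$ has abscissa in $(\alpha,\beta)$, whereas $I_i$ is within $2\zeta s_i$ of $F_n$. Hence $\beta-\alpha\le4\zeta s_i$.

Therefore, for some $z_i\in\zeta s_i\mathbb Z$, the rectangles $\Pi_i\cap\{x_1\le z_i\}$ and $\Pi_i\cap\{x_1\ge z_i+5\zeta s_i\}$ are both crossed in direction $v_i$ by $F_n$, when they are not empty. Their lengths add up to at least $(2-11\zeta)s_i$.

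By Lemma 12, a crossing of such a rectangle of length $h$ has $\Phi_\infty$-probability at most
$$CN^2\exp\big(-N(h\tau(v_i)-C\zeta s_i-o(1))\big).$$
The rectangles are disjoint, and the number of choices of $(z_i)$ does not depend on $n$. By Lemma 9, the probabilities multiply up to a bounded factor. Also $P[E]\le2\Phi_\infty[E]$ for every decreasing event $E$ in $\Lambda$, by Lemma 9 or, in the wired case, by monotonicity.

Comparing with (6) gives $\lambda\ge(1-C\zeta)\ell(F)$. Let $\zeta\to0$. ∎

Call *patch* a connected finite union of closed squares in $Q$. Each component of $Q\setminus F$ is exhausted by patches. Let $O$ be a patch disjoint from $F$, and suppose that (b) holds with $\rho$ small and $n$ large. Then Lemma 7 gives:
$$\text{at most one cluster of diameter at least }\eta n\text{ comes within distance }1\text{ of }nO.\tag{7}$$

## 4. Proof of the theorems

**Proof of Theorem 1.** Put $K=M/L$ and $R=R(\Lambda(n),M)$.

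Suppose that no open dual path of $\Lambda(n)$ has diameter larger than $M$. Then every square sub-box of diameter at least $M$ is crossed in both directions. By Lemma 7, only one cluster has diameter at least $M$. So $R$ occurs.

A dual path of diameter larger than $M$ joins one of $CN^2$ boxes $b(x)$ to the complement of $D(x,M-L)$. By Lemmas 9 and 12, each of these events has $\Phi$-probability at most $CKe^{-M/\xi}$. FKG gives
$$\Phi[R]\ge(1-CKe^{-M/\xi})^{CN^2},$$
which proves the upper bound.

For the lower bound, let $s=M-20L$. Lemma 13 with $H=D(s)$ and $x=e_1$ gives $e(H)\ge K^{-C}e^{-M/\xi}$. On the corresponding event, some dual subpath has diameter exactly $s-L$, and so joins opposite sides of a square of that size. There are at most $K^C$ ways to locate this square and the two ends with precision $L$.

By symmetry, we can therefore find a square of side $s+3L$, and points $x,y$ in it with $y_1-x_1\ge s-3L$, such that $b(x)\leftrightarrow^*b(y)$ in this square with probability at least $K^{-C}e^{-M/\xi}$. Add a bounded number of short horizontal steps at both ends. We find that a square box of diameter $M$ has a dual crossing with $\Phi_\infty$-probability at least $K^{-C}e^{-M/\xi}$.

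Place at least $c(n/M)^2$ such boxes in $\Lambda(n)$, at mutual distances at least $M/10$. A dual crossing of any of them excludes $R$. Lemma 9 gives
$$\Phi[R]\le\big(1-\tfrac12K^{-C}e^{-M/\xi}\big)^{c(n/M)^2},$$
which proves the lower bound. The last assertion follows because $U(\Lambda(n))=R(\Lambda(n),n-1)$. ∎

**Proof of Theorem 2.** Since $M_\Lambda\le Z_\Lambda$, Proposition 10 with $\varepsilon=\delta/2$ bounds the probability by $e^{-\delta\kappa n^2/(2L^2)}$.

For the lower bound we may work under $\Phi_\infty$. Let $s=\alpha L$ with $\alpha$ small, and let $X$ count the sites $x\in\Lambda(n)$ with $x\leftrightarrow\partial D(x,10s)$. Dual circuits in the dyadic annuli between $10s$ and $L$ give
$$\theta\le C\alpha^c\,\Phi_\infty[0\leftrightarrow\partial D(10s)].$$
Fix $\alpha$ so that $\Phi_\infty[X]\ge4(1+\delta)\theta n^2$. By Lemma 8 and (1), $\Phi_\infty[X^2]\le C(\delta)\theta^2n^4$ for $N\ge1$. The Paley–Zygmund inequality gives $\Phi_\infty[X>(1+\delta)\theta n^2]\ge c(\delta)$.

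Require in addition lengthwise open crossings of all $2s\times s$ and $s\times2s$ rectangles with corners in $s\mathbb Z^2$ within distance $20s$ of $\Lambda(n)$. By (RSW) and FKG, this costs at most a factor $e^{-C(n/s)^2}$. These crossings form a connected network which leaves $\Lambda(n)$ and meets the arms of all sites counted by $X$. Thus $M_{\Lambda(n)}\ge X$. ∎

**Proof of Theorem 3.** We consider an arbitrary sequence of measures $\Phi$, which gives the uniformity. Write $U$ and $V$ for the two events.

*Lower bound.* Since $U^c\subset V^c$, Theorem 1 settles the case $\delta\ge1/|\mathcal W|$. Otherwise, choose $\delta<\delta'<1/|\mathcal W|$ and centre $\sqrt{4\delta'/|\mathcal W|}\,\mathcal W$ at a corner of $Q$. The dilation factor is less than $1$, so this set misses the two far sides of $Q$. Its intersection with $Q$ has area $\delta'$, and its boundary arc in $Q$ has $\ell$-length $\sqrt{|\mathcal W|\delta'}$.

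Approximate this arc by a polygonal arc $\Sigma$ extending slightly beyond $Q$. On $T(\Sigma,\rho)$, a crossing cluster avoids the part of the corner region outside $n\Sigma^\rho$. For $\rho$ small, Proposition 11 shows that $T(\Sigma,\rho)\cap V$ is negligible. Now use (5) and Lemma 9, and let $\delta'\downarrow\delta$.

*Upper bound.* Suppose that $\limsup N^{-1}\log\Phi[V^c]\ge-\lambda$, with $0\le\lambda<\min(1,\sqrt{|\mathcal W|\delta})$. By Theorem 1, the same holds for $E_n=U\cap V^c$. Let $F$ be given by Proposition 15.

Since $\tau\ge|\cdot|_\infty$, both coordinate projections of $F$ have measure less than $1$. So some horizontal segment and some vertical segment cross $Q$ without meeting $F$. Let $\Omega$ be the component of $Q\setminus F$ containing this cross, and let $Q_1,\dots,Q_4$ be the four rectangles it defines.

Reflect $Q_i\setminus\Omega$ in the two sides of $Q$ adjacent to $Q_i$. We obtain a set of area $4|Q_i\setminus\Omega|$ whose boundary lies in four copies of $F\cap Q_i$. The Wulff inequality states that a set of area $A$ has $\tau$-perimeter at least $2\sqrt{|\mathcal W|A}$. It gives $|Q_i\setminus\Omega|\le\ell(F\cap Q_i)^2/|\mathcal W|$. Summing over $i$, we get $|\Omega|\ge1-\lambda^2/|\mathcal W|$.

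Choose a patch $O\subset\Omega$ containing the cross, with $|O|\ge|\Omega|-\varepsilon$. In a configuration given by Proposition 15, the cluster $C^*$ comes within distance $1$ of $nO$. By (7) and (a),
$$\frac{|C^*|}{\theta n^2}\ge\mu_n(O)-\varepsilon\ge1-\frac{\lambda^2}{|\mathcal W|}-3\varepsilon-o(1).$$
For $\varepsilon$ small this exceeds $1-\delta$, which contradicts $V^c$. ∎

**Proof of Theorem 5.** The function $\mathcal J$ is half the sum of the $\tau$-perimeters of the colour classes. Its level sets are compact in $L^1$, by compactness and lower semicontinuity in $BV$. They are therefore weakly compact.

*Upper bound.* Let $\mathbb M$ be closed and let $0\le\lambda<\inf_{\mathbb M}\mathcal J$. By compactness of $\{\mathcal J\le\lambda\}$, there are $\varepsilon_0>0$ and finitely many continuous functions $f_j$, with $|f_j|\le1$, such that
$$\max_j\Big|\int f_j\cdot d(\nu-\nu')\Big|>\varepsilon_0\qquad\text{for }\nu\in\mathbb M,\ \mathcal J(\nu')\le\lambda.\tag{8}$$
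Suppose that $\limsup N^{-1}\log\mathbb P_n[\sigma_n\in\mathbb M]\ge-\lambda$. Let $E_n$ be the event that $\sigma_n\in\mathbb M$ and that the small clusters contribute at most $\varepsilon$ to each $\int f_j\cdot d\sigma_n$. By Proposition 11, we may apply Proposition 15 to $E_n$.

Choose finitely many patches $O_i$, in distinct components of $Q\setminus F$, with total area at least $1-\varepsilon$. If the component of $O_i$ meets $\partial Q$, choose $O_i$ meeting $\partial Q$ as well.

Take a configuration given by Proposition 15. On the component of $O_i$, let $u$ be the colour of the cluster in (7), if there is one. Everywhere else in the plane, let $u=s_1$. Then $u=s_1$ on every component meeting $\partial Q$, so $u$ is locally constant outside $F$. Consequently $u$ has bounded variation and its jump set lies in $F$ [3, Proposition 3.62]. Hence $\mathcal J(u\,dx)\le\ell(F)\le\lambda$.

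On the other hand, (a) and (7) give
$$\Big|\int f_j\cdot d\sigma_n-\int_Qf_j\cdot u\,dx\Big|\le C\varepsilon+o(1).$$
For $\varepsilon$ small, this contradicts (8).

*Lower bound.* Let $\mathcal J(u\,dx)<\infty$, and fix a weak neighbourhood of $u\,dx$ defined by finitely many functions $f_j$. We first reduce to a polygonal $u$.

After a slight contraction, $u=s_1$ near $\partial Q$. By [7], a finite partition of finite perimeter is an $L^1$ limit of polygonal partitions whose anisotropic interface energies converge. Reset the approximations to $s_1$ outside a concentric square close to $Q$. By Fubini's theorem, this square can be chosen so that the added length tends to $0$. We may thus assume that the jump set $\Sigma$ of $u$ is a finite union of segments in the interior of $Q$.

Choose one patch $O_i$ in each component of $Q\setminus\Sigma$, with total area at least $1-\varepsilon$, the outer one containing $\partial Q$. Choose $\rho$ so that $\Sigma^{2\rho}$ misses all the patches. By (5) and Lemma 9,
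$$\mathbb P_n[T(\Sigma,\rho)]\ge e^{-N(\ell(\Sigma)+o(1))}.$$

Given $T(\Sigma,\rho)$, the probability that a block within distance $3$ of some $nO_i$ is bad is at most $CN^2e^{-cN^{1/4}}$, which tends to $0$. If no such block is bad, Lemma 7 shows that at most one non-small cluster comes within distance $1$ of each $nO_i$. These clusters are distinct on $T(\Sigma,\rho)$, and the outer one is the boundary cluster.

With conditional probability bounded below, they all receive the colours prescribed by $u$. After removing the negligible events of Proposition 11, each $\int f_j\cdot d\sigma_n$ is then within $C\varepsilon+o(1)$ of $\int_Q f_j\cdot u\,dx$. Taking $\varepsilon$ small proves the lower bound. ∎

**Proof of Corollary 6.** By Theorem 4, $\ell$ is the Euclidean length. For a density $u$ with values in $\mathcal S$, the constraint defining $\mathcal E_n$ reads $|\{u\ne s_1\}|\ge\delta$.

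By the isoperimetric inequality, the minimum of $\mathcal J$ under this constraint is $2\sqrt{\pi\delta}$. It is attained exactly by the monochromatic discs of area $\delta$. Slightly larger discs show that the infimum over the interior of the constraint set is the same. Since $\mathcal J$ is good, the infimum outside any open neighbourhood of the minimisers is strictly larger. Theorem 5 now gives the first part.

Let $q=2$ and $1\le N\le A$, and identify $s_1$ with $+1$. Let $O$ be the event that an open dual circuit surrounds $\Lambda((1-\rho)n)$. By (RSW), $\mathbb P_n[O]\ge c(A,\rho)$. On $O$, the boundary cluster stays in the outer layer. By FKG and Lemma 8,
$$\Phi^w_{\Lambda(n)}[M_{\Lambda(n)}\mid O]\le Cn\sum_{d\le\rho n}\theta_d\le C\sqrt\rho\,\theta n^2 .$$
Given the edges, the sum of the remaining spins is symmetric. For $\rho$ small, Markov's inequality therefore shows that $\mathbb P_n[\sigma_n(Q)\le(1-2\delta)/2]$ is bounded below. This event is contained in $\mathcal E_n$, so $\sigma_n(Q)$ does not concentrate at $1-2\delta$ under the conditional law.

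Since $N$ is comparable to $n(T_c-T)$, the two parts together give $\nu_{\mathcal W}=1$. ∎

## Appendix A

**Proof of Theorem 4.** Let $\tau$ be a limit of $\xi\tau_p$ along some sequence $p\downarrow p_c$. Since $\tau(e_1)=1$, it suffices to show that $\tau$ is invariant under rotations. Put $G(x)=\Phi_\infty[o\leftrightarrow^*o+x]$.

**Step 1: bounds on $G$.** Since $\hat p<p$, Lemma 8 gives
$$G(x)\le\theta(0,x)^2\le C\theta^2(1+L/|x|).\tag{9}$$
We also claim that
$$c\,\theta^2a(x)\le G(x)\le C\theta^2a(x)\qquad\text{for }|x|_\infty\ge10L.\tag{10}$$
For the upper bound, condition on the edges outside the boxes of radius $L/2$ around the two endpoints. Each of the two arms inside these boxes then has probability at most $\theta_{L/2}\le C\theta$.

For the lower bound, use the stability theorem [17, Theorem 1.4]: below the characteristic length, one-arm probabilities at $p$ and at $\hat p$ are comparable to the critical one. With (RSW), it shows that a dual site is dual-connected to distance $3L$ with probability at least $c\theta$. Glue two such arms to a connection from $b(0)$ to $b(x)$, using $O(0)$ and $O(x)$.

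**Step 2: reflection positivity.** As $q$ is an integer, $G(x-y)$ is the expectation of $\sigma(x)\cdot\sigma(y)$ in the Potts model at the dual temperature. Let $w$ be one of the eight nonzero vectors of $\{-1,0,1\}^2$, and let $w^\perp$ be its rotation by $\pi/2$.

The sites of the line $\mathbb Rw^\perp$ separate the two half-planes, and the model is symmetric in this line. Given the spins on the line, the two half-planes are independent mirror images in law. Hence $h(m,y)=G(mw+yw^\perp)$ satisfies
$$\sum_{i,j}c_i\bar c_j\,h(m_i+m_j,y_i-y_j)\ge0\qquad(m_i\in\mathbb N,\ y_i\in\mathbb Z,\ c_i\in\mathbb C).\tag{11}$$
A bounded function with this property has the form $\int\lambda^me^{iky}\,d\varrho$, where $\varrho$ is a positive measure on $\lambda\in[-1,1]$, $k\in[-\pi,\pi]$. This is the spectral theorem for the two commuting shifts; see [5, Chapter 4].

For $m\ge4$ and $m'=2\lfloor m/4\rfloor$, we have $|\lambda|^m(1-\lambda^2)\le C\lambda^{m'}/m$. Therefore
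$$|G(x+2w)-G(x)|\le CG(m'w)/m\qquad\text{for }x=mw+yw^\perp .$$
Near any nonzero point, $m\ge c|x|$ holds for one axis vector $w$ and for one diagonal vector $w$. The doubles of these two vectors generate $2\mathbb Z^2$. By (9), the functions $\theta^{-2}G(L\,\cdot)$ on $(2/L)\mathbb Z^2$ are thus locally uniformly bounded and Lipschitz away from $0$.

Along a subsequence they converge to a continuous function $\Gamma$ on $\mathbb R^2\setminus\{0\}$, which has the symmetries of the square. We use (9), (10), Lemma 12 and Proposition 14, the latter with $K$ equal to the square root of the distance in units of $L$. They give
$$\Gamma(x)\le C(1+1/|x|),\qquad\log\Gamma(x)=-\tau(x)+o(|x|)\quad\text{as }|x|\to\infty.\tag{12}$$

Inequality (11) passes to the limit. The continuous version of the spectral theorem then gives positive measures $\varrho_w$ on $[0,\infty)\times\mathbb R$ such that
$$\Gamma(sw+tw^\perp)=\int e^{-sE+itk}\,\varrho_w(dE,dk),\qquad s>0,\ t\in\mathbb R.\tag{13}$$
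Precisely, one applies it on $s\ge s_0>0$, where $\Gamma$ is bounded, and patches the measures by uniqueness of the transform.

**Step 3: the measure $\varrho=\varrho_{e_1}$ is carried by $\{|k|\le E\}$.** For $u,v>0$, let
$$f(u,v)=\Gamma(2+u+v,\,u-v).$$
By (13) for the two diagonals, $f$ extends holomorphically in each variable to the right half-plane when the other variable is real and positive. These extensions are bounded by $\Gamma(1,1)$.

We now run the classical flat tube argument. Put $\Psi(s,t)=e^{-s^2-t^2}f(e^s,e^t)$. Shifting the contour in $s$ or in $t$ shows that its Fourier transform satisfies
$$|\widehat\Psi(\alpha,\beta)|\le Ce^{-\frac\pi2\max(|\alpha|,|\beta|)}.$$
By Fourier inversion, $\Psi$ extends holomorphically to $|\operatorname{Im}s|+|\operatorname{Im}t|<\pi/2$. It is bounded on each smaller tube of this form. So $f$ is holomorphic on $|\arg u|+|\arg v|<\pi/2$.

Fix $z\ge2$ and take $u=(z+y)/2$, $v=(z-y)/2$. The condition on the arguments holds on the whole complex disc $|y|<z$. Hence the characteristic function
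$$y\mapsto\Gamma(2+z,y)=\int e^{-(2+z)E}e^{iky}\,d\varrho$$
extends holomorphically to this disc. By the classical theorem on analytic characteristic functions, the integral converges in the disc and equals the extension.

At $y=\pm i\kappa z$ with $0<\kappa<1$, we have $|\arg u|=|\arg v|=\arctan\kappa<\pi/4$. The bound on $\Psi$ therefore gives
$$\int e^{-2E}e^{z(\kappa|k|-E)}\,d\varrho\le C_\kappa\,e^{2(\log z)^2}.$$
The right side grows subexponentially in $z$, so $\kappa|k|\le E$ holds $\varrho$-almost everywhere. Let $\kappa\uparrow1$.

**Step 4: rotational invariance.** Fix $r>0$ and put $h(\vartheta)=\Gamma(r\cos\vartheta,r\sin\vartheta)$. For $|\vartheta|<\pi/2$,
$$h(\vartheta)=\int e^{-r(E\cos\vartheta-ik\sin\vartheta)}\,d\varrho .$$
For $\vartheta=\alpha+i\beta$ with $|\alpha|<\pi/2$, Step 3 gives
$$\operatorname{Re}(E\cos\vartheta-ik\sin\vartheta)=\cos\alpha\,(E\cosh\beta+k\sinh\beta)\ge Ee^{-|\beta|}\cos\alpha .$$
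So $h$ is holomorphic in this strip. For $|\alpha|\le\pi/4$, the first bound in (12) yields
$$|h(\vartheta)|\le\Gamma(re^{-|\beta|}\cos\alpha,\,0)\le C_re^{|\beta|}.$$

The function $h$ has period $\pi/2$ on the real axis. It therefore extends to an entire function $h(\vartheta)=H(e^{4i\vartheta})$, where $H$ is holomorphic on $\mathbb C\setminus\{0\}$ and
$$|H(\zeta)|\le C_r\big(|\zeta|^{1/4}+|\zeta|^{-1/4}\big).$$
All nonconstant Laurent coefficients of $H$ vanish. Thus $\Gamma$ is radial, and by (12) so is $\tau$. ∎

## References

1. K. S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, *Ann. Probab.* 25 (1997).
2. K. S. Alexander, J. T. Chayes, L. Chayes, The Wulff construction and asymptotics of the finite cluster distribution for two-dimensional Bernoulli percolation, *Comm. Math. Phys.* 131 (1990).
3. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
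4. V. Beffara, H. Duminil-Copin, Smirnov's fermionic observable away from criticality, *Ann. Probab.* 40 (2012).
5. C. Berg, J. P. R. Christensen, P. Ressel, *Harmonic Analysis on Semigroups*, Springer, 1984.
6. C. Borgs, J. T. Chayes, H. Kesten, J. Spencer, The birth of the infinite cluster: finite-size scaling in percolation, *Comm. Math. Phys.* 224 (2001).
7. A. Braides, S. Conti, A. Garroni, Density of polyhedral partitions, *Calc. Var. Partial Differential Equations* 56 (2017).
8. M. Campanino, D. Ioffe, Y. Velenik, Fluctuation theory of connectivities for subcritical random cluster models, *Ann. Probab.* 36 (2008).
9. R. Cerf, R. J. Messikh, The 2d-Ising model near criticality: a FK-percolation analysis, *Probab. Theory Related Fields* 150 (2011); arXiv:0811.4507.
10. R. Cerf, R. J. Messikh, On the 2D Ising Wulff crystal near criticality, *Ann. Probab.* 38 (2010).
11. R. Cerf, Á. Pisztora, On the Wulff crystal in the Ising model, *Ann. Probab.* 28 (2000).
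12. O. Couronné, R. J. Messikh, Surface order large deviations for 2d FK-percolation and Potts models, *Stochastic Process. Appl.* 113 (2004).
13. L. D'Alimonte, I. Manolescu, Near-critical Ornstein–Zernike theory for the planar random-cluster model, arXiv:2510.13648.
14. R. L. Dobrushin, R. Kotecký, S. B. Shlosman, *Wulff Construction: A Global Shape from Local Interaction*, Amer. Math. Soc., 1992.
15. H. Duminil-Copin, Limit of the Wulff crystal when approaching criticality for site percolation on the triangular lattice, arXiv:1305.6034.
16. H. Duminil-Copin, C. Garban, G. Pete, The near-critical planar FK-Ising model, *Comm. Math. Phys.* 326 (2014).
17. H. Duminil-Copin, I. Manolescu, Planar random-cluster model: scaling relations, *Forum Math. Pi* 10 (2022); arXiv:2011.15090.
18. K. J. Falconer, *The Geometry of Fractal Sets*, Cambridge University Press, 1985.
19. G. R. Grimmett, *The Random-Cluster Model*, Springer, 2006.
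20. D. Ioffe, Exact large deviation bounds up to $T_c$ for the Ising model in two dimensions, *Probab. Theory Related Fields* 102 (1995).
21. D. Kiss, Large deviation bounds for the volume of the largest cluster in 2D critical percolation, *Electron. Commun. Probab.* 19 (2014).
22. Y. Kovchegov, S. Sheffield, Linear speed large deviations for percolation clusters, arXiv:math/0310256.
23. I. Manolescu, M. Mohanarangan, The Wulff crystal of self-dual FK-percolation becomes round when approaching criticality, arXiv:2603.16318.
24. Á. Pisztora, Surface order large deviations for Ising, Potts and percolation models, *Probab. Theory Related Fields* 104 (1996).
25. Z. Qiu, Universal rotational invariance of two-point functions in cubic lattice models: Ising, Potts and $O(N)$, arXiv:2611.35889.
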